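\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{\R^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Pseudodifferential operators and H\"older's inequality]{Pseudodifferential operators, modulation spaces and H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cordero, Tabacco and Wahlberg that determines when symbols in $M^{p,q}(\rdd)$ yield pseudodifferential operators bounded from $M^{r_1,r_2}(\rd)$ to $M^{t_1,t_2}(\rd)$. Sufficiency follows from a pointwise factorization and H\"older's inequality, for all exponents at once. All the necessary conditions follow from one test on rank-one operators. The same factorization also gives their continuity theorems for Fourier integral operators with tame phase.
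\end{abstract}

\maketitle

\section{Introduction}

Modulation spaces, introduced by Feichtinger \cite{F}, measure the concentration of a distribution in the time-frequency plane. They serve both as symbol classes and as domains for the pseudodifferential operators
\begin{equation}\label{psido}
T_\sigma f(x)=\int_{\rd}e^{2\pi i x\cdot\eta}\sigma(x,\eta)\hat f(\eta)\,d\eta .
\end{equation}
Symbols in $M^{\infty,1}$ were studied by Sj\"ostrand \cite{S} and by Gr\"ochenig and Heil \cite{GH}. For symbols in $M^{p,q}$, sufficient conditions for boundedness were found by Toft \cite{T1}, and necessary ones by Cordero and Nicola \cite{CN2}. The complete answer is due to Cordero, Tabacco and Wahlberg \cite[Theorem 1.1]{CTW}, and our purpose is to give a simpler proof of it. In the statement, $\cM^{p,q}$ is the closure of the Schwartz space $\cS$ in $M^{p,q}$.

\begin{theorem}\label{main}
Let $p,q,r_1,r_2,t_1,t_2\in[1,\infty]$. The estimate
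\begin{equation}\label{est}
\|T_\sigma f\|_{M^{t_1,t_2}}\lesssim\|\sigma\|_{M^{p,q}}\|f\|_{M^{r_1,r_2}}
\end{equation}
holds for all $f\in\cS(\rd)$ and all $\sigma\in M^{p,q}(\rdd)$ (equivalently, all $\sigma\in\cS(\rdd)$) if and only if
\begin{equation}\label{c1}
1/r_i-1/t_i\geq 1-1/p-1/q,\quad i=1,2,
\end{equation}
and
\begin{equation}\label{c2}
q\leq\min(t_1,t_2,r_1',r_2').
\end{equation}
In that case $T_\sigma$ has a unique bounded extension from $\cM^{r_1,r_2}(\rd)$ to $M^{t_1,t_2}(\rd)$. Its range lies in $\cM^{t_1,t_2}(\rd)$ if $q<\infty$ or $\sigma\in\cM^{p,q}(\rdd)$.
\end{theorem}

The proviso for $q=\infty$ in the last sentence is not displayed in \cite{CTW}, but it cannot be dropped (Remark \ref{endpoint}). For $p=\infty$ and $1<q<\infty$ we allow every symbol in $M^{\infty,q}$, whereas \cite[Remark 3.6]{CTW} restricts to $\cM^{\infty,q}$.

Let us describe the earlier proofs. In \cite{CTW}, sufficiency is obtained by two bilinear complex interpolations, starting from a theorem on Fourier integral operators (FIOs) in \cite{CN1}. Necessity uses Gaussians, chirps and the symmetries of the Weyl calculus. The most direct proof known to us, and the closest to ours, is that of Cordero and Nicola \cite{CN3}, extended to exponents below $1$ in \cite{C}. They prove the dual estimate for the Wigner distribution, applying Young's inequality for mixed norms to powers of short-time Fourier transforms and separating several ranges of exponents. For the converse they compute the modulation space norm of a generalized Gaussian on $\rdd$. Guo, Chen, Fan and Zhao \cite{GCFZ} recover and extend these results by reducing them, through Gabor expansions, to discrete convolution inequalities. A related matrix approach is due to Toft \cite{T2}.

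Our proof is organized around the numbers
\begin{equation}\label{abd}
\alpha_i=\frac1q-\frac1{r_i'},\qquad \beta_i=\frac1q-\frac1{t_i},\qquad \delta=\frac1q-\frac1p,
\end{equation}
in terms of which \eqref{c1} and \eqref{c2} read
\begin{equation}\label{cond}
\alpha_i\geq0,\qquad\beta_i\geq0,\qquad\alpha_i+\beta_i\geq\delta,\qquad i=1,2.
\end{equation}
The first two inequalities allow us to split off a factor in $L^{q'}$ from functions in $L^{r_1,r_2}$ and in $L^{t_1',t_2'}$. The third is the condition for H\"older's inequality to apply to the remaining factors. Conversely, \eqref{cond} says that $a^{\alpha_i}b^{\beta_i}\lesssim(a+b)^\delta$ for small $a,b>0$, and this is what \eqref{est} becomes for a rank-one operator built from two Gaussians.

The tools are classical. The factorization is an elementary instance of Calder\'on's product construction \cite{Ca}, and our use of it is modelled on the textbook derivation of Young's inequality from H\"older's. Gaussian tests appear in \cite{CTW,CN3}; the point here is to let two widths vary independently and to compute on the Gabor matrix, where the variables separate.

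Sections \ref{prel}--\ref{pseudo} contain the proof of Theorem \ref{main}. Section \ref{fios}, which is not needed for it, shows that the same argument gives the results on FIOs in \cite[Theorems 3.5, 3.9 and 3.12]{CTW}.

\subsection*{Notation}
We put $\hat f(\eta)=\int f(x)e^{-2\pi ix\cdot\eta}\,dx$, $\la x\ra=(1+|x|^2)^{1/2}$ and $1/p+1/p'=1$. The pairing $\la\cdot,\cdot\ra$ between $\cS'$ and $\cS$ extends the $L^2$ inner product. Points of $\rdd$ are written $z=(z_1,z_2)$, and $\pi(z)f(y)=e^{2\pi iz_2\cdot y}f(y-z_1)$. The constants in $\lesssim$ and $\asymp$ depend only on $d$ and the exponents and, in Section \ref{fios}, on the phase and the weight.

\section{Preliminaries}\label{prel}

\subsection{Mixed norms and modulation spaces}
The norm of $F$ in $L^{p,q}$ is the $L^q$ norm of $\eta\mapsto\|F(\cdot,\eta)\|_{L^p}$. For $\alpha\in[0,1]^2$ we abbreviate $\|F\|_{[\alpha]}=\|F\|_{L^{1/\alpha_1,1/\alpha_2}}$. H\"older's inequality, applied in each variable, and its converse \cite[Section 2]{BP} state that
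\begin{equation}\label{holder}
\|FG\|_{[\alpha+\beta]}\leq\|F\|_{[\alpha]}\|G\|_{[\beta]},\qquad
\|F\|_{L^{p,q}}=\sup_{\|G\|_{L^{p',q'}}\leq1}\int|FG|.
\end{equation}

Given a nonzero window $g\in\cS(\rd)$, let $V_gf(z)=\la f,\pi(z)g\ra$. The Banach space $M^{p,q}(\rd)$ consists of the $f\in\cS'(\rd)$ for which $\|f\|_{M^{p,q}}=\|V_gf\|_{L^{p,q}}$ is finite, and $M^p=M^{p,p}$. We use the following basic facts from \cite[Chapter 11 and Theorem 12.2.2]{G1}. Different windows give equivalent norms, $\cS$ is dense in $M^q$ for $q<\infty$, and
\begin{equation}\label{incl}
M^{p_1,q_1}\hookrightarrow M^{p_2,q_2}\quad\text{if }p_1\leq p_2,\ q_1\leq q_2.
\end{equation}
Moreover $(f,g)\mapsto V_gf$ is continuous from $\cS\times\cS$ to $\cS$, and if $\|g\|_{L^2}=1$ then
\begin{equation}\label{inv}
f=\int V_gf(z)\,\pi(z)g\,dz,\qquad f\in\cS,
\end{equation}
with convergence in $\cS$. From now on $g(x)=2^{d/4}e^{-\pi|x|^2}$.

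\subsection{The Gabor matrix}
Let $T:\cS(\rd)\to\cS'(\rd)$ be linear and continuous, and let $f\in\cS(\rd)$. Applying $T$ to \eqref{inv} and using \eqref{holder}, we get
\begin{equation}\label{dual}
\|Tf\|_{M^{t_1,t_2}}\leq\sup_G\iint|\la T\pi(z)g,\pi(z')g\ra|\,|V_gf(z)|\,G(z')\,dz\,dz',
\end{equation}
where $G\geq0$ runs over the unit ball of $L^{t_1',t_2'}(\rdd)$.

For $\sigma\in\cS'(\rdd)$, formula \eqref{psido} means that $\la T_\sigma f,h\ra=\la\sigma,R(h,f)\ra$, where
\[
R(h,f)(y,\xi)=e^{-2\pi iy\cdot\xi}\,h(y)\overline{\hat f(\xi)},\qquad f,h\in\cS(\rd).
\]
We measure symbols with the window $\Psi=R(g,g)$. The next identity is well known; see \cite{G2} for its Weyl form.

\begin{lemma}\label{gabor}
Let $K_\sigma(z,w)=|\la T_\sigma\pi(z)g,\pi(z+w)g\ra|$ for $z,w\in\rdd$. Then $\|K_\sigma\|_{L^{p,q}}=\|\sigma\|_{M^{p,q}}$.
\end{lemma}

\begin{proof}
The Fourier transform of $\pi(z)g$ is $e^{-2\pi iz_1\cdot(\xi-z_2)}\hat g(\xi-z_2)$. Hence, up to a constant of modulus one, $R(\pi(z+w)g,\pi(z)g)(y,\xi)$ equals
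\[
e^{2\pi i(w_2\cdot y-w_1\cdot\xi)}\,\Psi(y-z_1-w_1,\xi-z_2).
\]
Thus $K_\sigma(z,w)=|V_\Psi\sigma((z_1+w_1,z_2),(w_2,-w_1))|$. Take the $L^p$ norm in $z$ and then the $L^q$ norm in $w$.
\end{proof}

\subsection{Gaussians}
For $\lambda>0$ let $\gamma_\lambda(x)=e^{-\pi\lambda|x|^2}$, $x\in\rd$. Then $\|\gamma_\lambda\|_{L^p}\asymp\lambda^{-d/(2p)}$, and completing the square gives
\begin{equation}\label{square}
\gamma_\lambda(y)\,\gamma_\mu(y+x)=\gamma_{\lambda+\mu}\Big(y+\frac{\mu x}{\lambda+\mu}\Big)\,\gamma_{\lambda\mu/(\lambda+\mu)}(x).
\end{equation}

\begin{lemma}\label{gauss}
Let $a=(a_1,a_2)$ with $a_i>0$ and $a_1+a_2=1$. The function $f_a=2^{-d/4}a_2^{-d/2}\gamma_{a_1/a_2}$ satisfies
\[
|V_gf_a(z)|=\gamma_{a_1}(z_1)\gamma_{a_2}(z_2),\qquad\|f_a\|_{L^2}^2=(4a_1a_2)^{-d/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{square}, $f_a(y)g(y-z_1)=\gamma_{a_1}(z_1)\,a_2^{-d/2}\gamma_{1/a_2}(y-a_2z_1)$, and the Fourier transform of $a_2^{-d/2}\gamma_{1/a_2}$ is $\gamma_{a_2}$. The second formula follows from $\int\gamma_\lambda=\lambda^{-d/2}$.
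\end{proof}

\section{A continuity result for integral operators}\label{kernel}

We first observe that H\"older's inequality can be reversed by a factorization.

\begin{lemma}\label{factor}
Let $\theta$, $\alpha$ and $\kappa=\theta+\alpha$ belong to $[0,1]^2$. If $F\geq0$ and $\|F\|_{[\kappa]}\leq1$, then $F\leq F_0F_1$ almost everywhere, for some $F_0,F_1\geq0$ with $\|F_0\|_{[\theta]}\leq1$ and $\|F_1\|_{[\alpha]}\leq1$.
\end{lemma}

\begin{proof}
Call $\mu\geq0$ a density if $\int_{\rd}\mu\leq1$, and agree that $0^0=1$. A function $h\geq0$ has $\|h\|_{L^{1/c}}\leq1$ if and only if $h\leq\mu^c$ a.e.\ for a density $\mu$ (take $\mu=h^{1/c}$, or $\mu=0$ if $c=0$). Apply this to $m(\eta)=\|F(\cdot,\eta)\|_{L^{1/\kappa_1}}$ and to $F(\cdot,\eta)/m(\eta)$, the quotient being read as $0$ unless $0<m(\eta)<\infty$. We obtain
\[
F(x,\eta)\leq\mu(x,\eta)^{\kappa_1}\nu(\eta)^{\kappa_2}\quad\text{a.e.},
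\]
where $\nu$ and all $\mu(\cdot,\eta)$ are densities. Set $F_0=\mu^{\theta_1}\nu^{\theta_2}$ and $F_1=\mu^{\alpha_1}\nu^{\alpha_2}$.
\end{proof}

\begin{proposition}\label{key}
Suppose that the numbers \eqref{abd} satisfy $\alpha_i,\beta_i\geq0$ and $\alpha_i+\beta_i=\delta$, $i=1,2$. If $K,F,G\geq0$, $\|F\|_{L^{r_1,r_2}}\leq1$ and $\|G\|_{L^{t_1',t_2'}}\leq1$, then
\[
\iint_{\R^{4d}}K(z,w)F(z)G(z+w)\,dz\,dw\leq\|K\|_{L^{p,q}}.
\]
\end{proposition}

\begin{proof}
Since $1/r_i=1/q'+\alpha_i$ and $1/t_i'=1/q'+\beta_i$, Lemma \ref{factor} gives
\begin{equation}\label{split}
F\leq F_0F_1,\quad G\leq G_0G_1,\qquad
\|F_0\|_{L^{q'}},\ \|G_0\|_{L^{q'}},\ \|F_1\|_{[\alpha]},\ \|G_1\|_{[\beta]}\leq1.
\end{equation}
By Fubini's theorem, $F_0(z)G_0(z+w)$ has norm at most $1$ in $L^{q'}(\R^{4d})$. So the integral is at most the norm of $K(z,w)F_1(z)G_1(z+w)$ in $L^q(\R^{4d})$. As $1/q=1/p+\alpha_i+\beta_i$, H\"older's inequality gives
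\[
\|K(\cdot,w)\,F_1\,G_1(\cdot+w)\|_{L^q}\leq\|K(\cdot,w)\|_{L^p}
\]
for each $w$. It remains to take the $L^q$ norm in $w$.
\end{proof}

\section{The characterization for pseudodifferential operators}\label{pseudo}

\begin{proof}[Proof of Theorem \ref{main}]
(i) \emph{Sufficiency.} Assume \eqref{cond}. Replace $p$ by $\max(p,q)$, which preserves \eqref{cond} and makes $\delta\geq0$. Then lower $\alpha_i$ and $\beta_i$, keeping them nonnegative, until $\alpha_i+\beta_i=\delta$. This raises $r_i$ at most to $q'$ and lowers $t_i$ at most to $q$. By \eqref{incl}, these changes only strengthen \eqref{est}. For the new exponents, \eqref{dual} with $z'=z+w$, Proposition \ref{key} and Lemma \ref{gabor} give
\[
\|T_\sigma f\|_{M^{t_1,t_2}}\leq\|K_\sigma\|_{L^{p,q}}\|V_gf\|_{L^{r_1,r_2}}=\|\sigma\|_{M^{p,q}}\|f\|_{M^{r_1,r_2}}
\]
for all $\sigma\in M^{p,q}$ and $f\in\cS$.

\smallskip
(ii) \emph{Necessity.} Assume \eqref{est} for Schwartz symbols. Let $f_a,f_b$ be as in Lemma \ref{gauss} and take $\sigma=R(f_b,f_a)\in\cS(\rdd)$. By Parseval's formula $T_\sigma f=\la f,f_a\ra f_b$, so
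\[
K_\sigma(z,w)=|V_gf_a(z)|\,|V_gf_b(z+w)|=\prod_{i=1}^2\gamma_{a_i}(z_i)\gamma_{b_i}(z_i+w_i).
\]
Lemmas \ref{gabor} and \ref{gauss}, together with \eqref{square}, now yield
\begin{gather*}
\|\sigma\|_{M^{p,q}}^{2/d}\asymp\prod_{i}(a_i+b_i)^{-1/p}\Big(\frac{a_ib_i}{a_i+b_i}\Big)^{-1/q},\\
\|f_a\|_{M^{r_1,r_2}}^{2/d}\asymp\prod_ia_i^{-1/r_i},\qquad
\|T_\sigma f_a\|_{M^{t_1,t_2}}^{2/d}\asymp\prod_ia_i^{-1}b_i^{-1/t_i}.
\end{gather*}
Hence \eqref{est} with $f=f_a$ becomes
\begin{equation}\label{test}
\prod_{i=1}^2a_i^{\alpha_i}b_i^{\beta_i}(a_i+b_i)^{-\delta}\lesssim1.
\end{equation}
Fix $i$ and let $a_i,b_i$ vary in $(0,1/2]$. The other components of $a$ and $b$ stay in $[1/2,1)$, so $a_i^{\alpha_i}b_i^{\beta_i}\lesssim(a_i+b_i)^\delta$. Letting $a_i\to0$ with $b_i$ fixed, $b_i\to0$ with $a_i$ fixed, and $a_i=b_i\to0$, we obtain the three inequalities \eqref{cond}.

\smallskip
(iii) \emph{Extension and range.} Assume \eqref{cond}. The extension exists and is unique because $\cS$ is dense in $\cM^{r_1,r_2}$. For its range it suffices to consider $f\in\cS$. The exponents $r_1=r_2=1$, $t_1=t_2=q$ always satisfy \eqref{cond}, so $T_\sigma f\in M^q$ by (i). If $q<\infty$, then $M^q=\cM^q\subseteq\cM^{t_1,t_2}$ by \eqref{c2} and \eqref{incl}. If $\sigma$ is the limit in $M^{p,q}$ of Schwartz symbols $\sigma_n$, then $T_{\sigma_n}f\in\cS$, and $T_{\sigma_n}f\to T_\sigma f$ in $M^{t_1,t_2}$ by \eqref{est}.
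\end{proof}

\begin{remark}\label{endpoint}
For $q=\infty$ the admissible exponents are $r_i=1$, $t_i=\infty$, with $p$ arbitrary. The symbol $\sigma=R(1,g)$ gives $T_\sigma f=\la f,g\ra 1$. Since $|V_g1(z)|=g(z_2)$, we have $K_\sigma(z,w)\lesssim|V_gg(z)|$, so $\sigma\in M^{p,\infty}$ for every $p$. But $T_\sigma g=1\notin\cM^\infty$, because $V_g1$ does not vanish at infinity. Thus for $q=\infty$ one must either take $M^\infty$ as the target or take symbols in $\cM^{p,\infty}$. Theorem \ref{main} covers both readings.
\end{remark}

In comparison with \cite{CN3}, Proposition \ref{key} replaces both the mixed-norm Young inequality and the division into ranges of exponents, and \eqref{test} requires only the identity \eqref{square} for real Gaussians on $\rd$. Neither interpolation, as in \cite{CTW}, nor Gabor frames, as in \cite{GCFZ}, are needed.

\section{Consequences for Fourier integral operators}\label{fios}

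The proof of Proposition \ref{key} does not need a convolution structure, and so it applies to
\[
Tf(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta.
\]
Here $\Phi$ is \emph{tame}: it is real and smooth, each derivative of order at least two is bounded, and $|\det\partial_x\partial_\eta\Phi|$ is bounded below by a positive constant. Following \cite{CN1,CTW}, we also consider the condition
\begin{equation}\label{grad}
\sup_{x,x',\eta\in\rd}|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|<\infty.
\end{equation}
For $v(u)=\la u_1\ra^{s_1}\la u_2\ra^{s_2}$, the norm of $\sigma$ in $M^{p,q}_{v\otimes1}(\rdd)$ is the $L^{p,q}$ norm of $v(u)V_\Psi\sigma(u,w)$. The inclusions \eqref{incl} also hold with this fixed weight \cite[Theorem 12.2.2]{G1}.

\begin{theorem}\label{fio}
Let $\Phi$ be tame, and assume that $t_1=t_2$ or that \eqref{grad} holds. For $i=1,2$, let $s_i,\eps_i\geq0$, with $s_i>d\eps_i$ whenever $\eps_i>0$, and suppose that $\alpha_i,\beta_i\geq0$ and $\alpha_i+\beta_i+\eps_i\geq\delta$. Then
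\[
\|Tf\|_{M^{t_1,t_2}}\lesssim\|\sigma\|_{M^{p,q}_{v\otimes1}}\|f\|_{M^{r_1,r_2}},\qquad\sigma\in M^{p,q}_{v\otimes1}(\rdd),\quad f\in\cS(\rd).
\]
If $q<\infty$, or if $\sigma$ is in the closure of $\cS$, then $T$ extends to a bounded operator from $\cM^{r_1,r_2}$ to $\cM^{t_1,t_2}$.
\end{theorem}

\begin{proof}
As before we may assume $\delta\geq0$. Replace $\beta_i$ by $\min(\beta_i,\delta)$, which preserves an equality $t_1=t_2$, and lower $\alpha_i,\eps_i\geq0$ until $\alpha_i+\beta_i+\eps_i=\delta$. The assumption on $s_i$ gives $\|1/v\|_{[\eps]}<\infty$.

Put $\psi(u)=\nabla_x\Phi(u)$ if $t_1=t_2$, and $\psi(u)=\nabla_x\Phi(0,u_2)$ otherwise. In both cases $\nabla_x\Phi-\psi$ is bounded. For $u,w\in\rdd$ define
\[
A_wu=(\nabla_\eta\Phi(u)+w_2,\,u_2),\qquad B_wu=(u_1,\,\psi(u)+w_1).
\]
The map $(u,w)\mapsto(A_wu,B_wu)$ is a shear followed by a permutation of coordinates, hence a measure-preserving bijection of $\R^{4d}$. By Hadamard's theorem \cite[Section 6.2]{KP}, a smooth map of $\rd$ whose Jacobian matrix has a uniformly bounded inverse is a diffeomorphism. This applies to $\nabla_\eta\Phi(\cdot,u_2)$ and $\psi(u_1,\cdot)$, and changing variables gives, uniformly in $w$,
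\begin{equation}\label{comp}
\|H\circ A_w\|_{[\alpha]}\lesssim\|H\|_{[\alpha]},\qquad\|H\circ B_w\|_{[\beta]}\lesssim\|H\|_{[\beta]}.
\end{equation}
For the second bound, either $\psi$ depends only on the outer variable $u_2$, or $\beta_1=\beta_2$ and we may integrate in $u_2$ first.

Next we estimate $K(u,w)=|\la T\pi(A_wu)g,\pi(B_wu)g\ra|$, using variable windows as in \cite{CNR,CTW}. Set
\begin{align*}
\rho_u(\zeta)&=\Phi(u+\zeta)-\Phi(u)-\psi(u)\cdot\zeta_1-\nabla_\eta\Phi(u)\cdot\zeta_2,\\
\Psi_u(\zeta)&=e^{-2\pi i\rho_u(\zeta)}g(\zeta_1)\overline{\hat g(\zeta_2)}.
\end{align*}
We have $\la Tk,h\ra=\la\sigma,e^{-2\pi i\Phi}(h\otimes\overline{\hat k})\ra$. For $k=\pi(A_wu)g$ and $h=\pi(B_wu)g$, the test function takes at $u+\zeta$ the value $e^{2\pi iw\cdot\zeta}\Psi_u(\zeta)$, up to a constant of modulus one. Expanding it by \eqref{inv} with the window $\Psi$, we find
\[
K(u,w)=|V_{\Psi_u}\sigma(u,w)|\leq\big(|V_\Psi\sigma|*|V_{\Psi_u}\Psi|\big)(u,w).
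\]
Uniformly in $u$, we have $|\nabla\rho_u(\zeta)|\lesssim\la\zeta\ra$, and each higher derivative of $\rho_u$ is bounded. So the families $\Psi_u$ and $V_{\Psi_u}\Psi$ are bounded in $\cS$. Since $v(u)\lesssim v(u')\la u-u'\ra^{s_1+s_2}$, it follows that $vK\lesssim(v|V_\Psi\sigma|)*\la\cdot\ra^{-4d-1}$. Minkowski's inequality gives $\|vK\|_{L^{p,q}}\lesssim\|\sigma\|_{M^{p,q}_{v\otimes1}}$.

Finally, let $F,G$ be as in Proposition \ref{key} and factor them as in \eqref{split}. The function $F_0(A_wu)G_0(B_wu)$ has norm at most $1$ in $L^{q'}(\R^{4d})$. Using H\"older's inequality in $u$ with $1/q=1/p+\eps_i+\alpha_i+\beta_i$, and \eqref{comp}, we obtain
\begin{align*}
\iint K(u,w)F(A_wu)G(B_wu)\,du\,dw
&\leq\|K(u,w)F_1(A_wu)G_1(B_wu)\|_{L^q(\R^{4d})}\\
&\lesssim\|vK\|_{L^{p,q}}\|1/v\|_{[\eps]}.
\end{align*}
By \eqref{dual} this proves the estimate. The last assertion follows as in part (iii) of the proof of Theorem \ref{main}.
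\end{proof}

\begin{remark}
For $s_i=\eps_i=0$, the two alternatives of Theorem \ref{fio} give Theorems 3.5 and 3.9 of \cite{CTW}, read as in Remark \ref{endpoint} when $q=\infty$. The weighted result \cite[Theorem 3.12]{CTW} does not assume \eqref{grad}. Each of its four sets of hypotheses implies \eqref{cond} and our assumption on $s_i$, with either
\[
\eps_i=\max(\alpha_1,\alpha_2)-\alpha_i\quad(i=1,2)\qquad\text{or}\qquad\eps_i=\beta_i-\min(\beta_1,\beta_2)\quad(i=1,2).
\]
In both cases $\alpha_i+\min(\beta_1,\beta_2)+\eps_i\geq\delta$. So Theorem \ref{fio} applies with the target $M^{\min(t_1,t_2)}$, which embeds in $M^{t_1,t_2}$, and that result follows as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} A. Benedek and R. Panzone, The spaces $L^P$, with mixed norm, \emph{Duke Math. J.} 28 (1961), 301--324.

\bibitem{Ca} A. P. Calder\'on, Intermediate spaces and interpolation, the complex method, \emph{Studia Math.} 24 (1964), 113--190.

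\bibitem{C} E. Cordero, Note on the Wigner distribution and localization operators in the quasi-Banach setting, arXiv:2002.03648.

\bibitem{CN1} E. Cordero and F. Nicola, Boundedness of Schr\"odinger type propagators on modulation spaces, \emph{J. Fourier Anal. Appl.} 16 (2010), 311--339.

\bibitem{CN2} E. Cordero and F. Nicola, Pseudodifferential operators on $L^p$, Wiener amalgam and modulation spaces, \emph{Int. Math. Res. Not.} (2010), 1860--1893.

\bibitem{CN3} E. Cordero and F. Nicola, Sharp integral bounds for Wigner distributions, \emph{Int. Math. Res. Not.} (2018), 1779--1807; arXiv:1605.00481.

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, Time-frequency analysis of Fourier integral operators, \emph{Commun. Pure Appl. Anal.} 9 (2010), 1--21.

\bibitem{CTW} E. Cordero, A. Tabacco and P. Wahlberg, Schr\"odinger type propagators, pseudodifferential operators and modulation spaces, \emph{J. London Math. Soc.} 88 (2013), 375--395. Statement numbers refer to arXiv:1207.2099.

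\bibitem{F} H. G. Feichtinger, \emph{Modulation spaces on locally compact abelian groups}, Technical Report, University of Vienna, 1983.

\bibitem{G1} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{G2} K. Gr\"ochenig, Time-frequency analysis of Sj\"ostrand's class, \emph{Rev. Mat. Iberoam.} 22 (2006), 703--724.

\bibitem{GH} K. Gr\"ochenig and C. Heil, Modulation spaces and pseudodifferential operators, \emph{Integral Equations Operator Theory} 34 (1999), 439--457.

\bibitem{GCFZ} W. Guo, J. Chen, D. Fan and G. Zhao, Characterization of boundedness on weighted modulation spaces of $\tau$-Wigner distributions, arXiv:2011.04467.

\bibitem{KP} S. G. Krantz and H. R. Parks, \emph{The Implicit Function Theorem: History, Theory, and Applications}, Birkh\"auser, Boston, 2002.

\bibitem{S} J. Sj\"ostrand, An algebra of pseudodifferential operators, \emph{Math. Res. Lett.} 1 (1994), 185--192.

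\bibitem{T1} J. Toft, Continuity properties for modulation spaces, with applications to pseudo-differential calculus, I, \emph{J. Funct. Anal.} 207 (2004), 399--429.

\bibitem{T2} J. Toft, Continuity and compactness for pseudo-differential operators with symbols in quasi-Banach spaces or H\"ormander classes, arXiv:1406.3820.

\end{thebibliography}

\end{document}
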